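\documentclass[reqno,12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ass}[prop]{Assumption}

\def\Remark{\noindent\textbf{Remark.}\ }
\def\Remarks{\noindent\textbf{Remarks.}\ }

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\jet}{\mathsf j}
\newcommand{\bu}{\mathbf u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Oscillations near grazing rays]{A short proof of nonlinear geometric
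optics near rays that graze to any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Williams described in $H^1$ the oscillating solutions of semilinear
second-order hyperbolic Dirichlet problems near rays that graze the boundary to
any finite or infinite order. We give a short proof of their theorem. The only
approximate solutions we construct solve linear problems, carry a single
harmonic, and avoid the grazing rays. The proof does not use their regularity
assumption on the grazing set, so the theorem applies to plane waves and every
smooth convex obstacle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

This paper gives a short proof of the main theorem of Wang and Williams
\cite[Theorem 2]{WW1}. That theorem concerns the continuation problem
\begin{equation}\label{problem}
\begin{cases}
Pu^\eps=f(m,u^\eps,du^\eps) & \text{in }M,\\
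u^\eps=0 & \text{on }\partial M,\\
u^\eps\sim_{H^1}u^1(m)+\eps U_1(m,\phi_i/\eps) & \text{in the past.}
\end{cases}
\end{equation}
Here $P$ is a second-order strictly hyperbolic operator, $M$ is a spacetime with
timelike boundary, and $f$ is Lipschitz in $(u^\eps,du^\eps)$. One may think of
the wave operator outside a convex obstacle. Some rays of the incoming phase
$\phi_i$ are reflected, some miss the boundary, and some are tangent to it,
possibly to infinite order. The conclusion is that
\begin{equation}\label{expansion}
u^\eps\sim_{H^1}u(m)+\eps U_i(m,\phi_i/\eps)+\eps U_r(m,\phi_r/\eps)
\end{equation}
near a point of tangency. The phase $\phi_r$ is the reflected phase, and the
functions $W_k=\partial_\theta U_k$, $k=i,r$, are $L^2$ solutions of nonlinear
transport equations along the rays.

For first-order tangency this description is due to Cheverry \cite{C}; see also
Dumas \cite{D}. For linear equations, parametrices in that case go back to
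Melrose \cite{Me} and Taylor \cite{T}, and Melrose and Sj\"ostrand \cite{MS}
treated the propagation of singularities at tangencies of all orders. The
theorem of \cite{WW1} has two geometric hypotheses. The first says that
reflected rays neither cross nor focus. The second says that the points of
tangency form a $C^1$ submanifold of codimension two. Wang and Williams later
found that the second can fail for plane waves and strictly convex obstacles
\cite{WW2}. Both hypotheses are kept in their recent work on pulses \cite{WW3}.
Theorem \ref{main} below is the theorem of \cite{WW1} without the second
hypothesis.

\medskip
\noindent\textbf{Organization of the paper.}
The hypotheses and the theorem are stated in \S\ref{statement}. The proof
occupies \S\S\ref{rays}--\ref{nonlinear}. Section \ref{obstacle}, which is not
needed for the proof, checks the remaining geometric hypothesis for convex
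obstacles. Appendix \ref{trace} relates our support condition on $U_1$ to the
one in \cite{WW1}.

\medskip
We end the introduction by comparing the two proofs. The difficulty is that the
second derivatives of $\phi_r$, which enter the transport equation for $W_r$,
are unbounded near the points of tangency. In \cite[\S\S3--7]{WW1} the operator
is put in a normal form, and the nonlinear profile equations are solved by
energy estimates in which the unbounded term cancels. The solution is then cut
off along the flow and smoothed in stages that preserve the boundary condition.
The result is substituted in \eqref{problem}, and the error is estimated by
letting six parameters tend to their limits in a prescribed order.

Here we approximate the source term of a \emph{linear} equation, and never the
solution of a nonlinear one. We show that the families having a profile form a
closed class, which is preserved by $f$ and by the solution operator of the
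linear Dirichlet problem. That operator is bounded and does not depend on
$\eps$, so it is enough to test it on a dense set of profiles. By Sard's theorem
almost no ray grazes, so we may use smooth single harmonics supported on rays
that do not graze. For these, one term of the classical expansion of Lax
\cite{L} is enough, and the boundary condition holds exactly. The $L^2$ estimate
for the singular transport equation is then inherited from the energy estimate
for $P$. Finally, $u^\eps$ has a profile because its Picard iterates do.

Several of these ideas are borrowed. The calculus of $L^2$ profiles, and the
scheme of following profiles through a Picard iteration, come from Joly,
M\'etivier, and Rauch \cite{JMR1,JMR2}; the second of those papers treats
caustics in a similar spirit. The convergence used in \S\ref{profiles} is a form
of the strong two-scale convergence of Nguetseng \cite{N} and Allaire \cite{A}.
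That a thin beam around the grazing rays is negligible in the energy norm is the
idea behind the truncations in \cite{C,D,WW1}. The absence of resonances in
Lemma \ref{nonres} is found in \cite{D,WW1}, and step \textbf{2} of the proof of
Proposition \ref{linear} is the one-term case of the corrector in
\cite[\S7]{WW1}. What we add is the observation that these tools, used in the
order above, leave nothing to estimate near the grazing set. No result of
\cite{C,D,WW1} is used in the proof. Besides textbook analysis, we quote only
the well-posedness of the linear Dirichlet problem, which is also used in
\cite{WW1}.

\section{Assumptions and statement of the theorem}\label{statement}

\subsection{The operator and the domain}

Write $m=(x,y,t)\in\RR\times\RR^{n-1}\times\RR$ and
\[
M=\{x\geq0\},\qquad M_T=M\cap\{|t|\leq T\},\qquad \jet w=(w,dw).
\]

\begin{ass}\label{A1}
The operator is $P=P_1+c$, where
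$P_1=\sum g^{\mu\nu}\partial_\mu\partial_\nu+\sum\beta^\mu\partial_\mu$. All
coefficients are real, smooth, and constant outside a compact set. The quadratic
form $p(m,\xi)=g(\xi,\xi)$ has signature $(n,1)$, and $p(m,dt)<0<p(m,dx)$. The
real function $f(m,\zeta)$, $\zeta\in\RR^{n+2}$, is measurable in $m$ and
satisfies
\begin{equation}\label{lip}
f(m,0)=0,\qquad |f(m,\zeta)-f(m,\zeta')|\leq\Lambda|\zeta-\zeta'|.
\end{equation}
\end{ass}

The local, coordinate-free setting of \cite{WW1} reduces to this one. Take for
$t$ and $x$ the defining functions of the given spacelike surface and timelike
boundary. Then, outside a small neighborhood of the base point $0$, deform the
coefficients to their values at $0$ and put $f=0$.

Let $U_{\det}$ be a relatively open subset of $M_T$, possibly all of $M_T$. Let
$\Omega$ be its interior in $\RR^{n+1}$, and let
$\Omega^-=\Omega\cap\{t<-T+\delta\}$ for some $\delta>0$. We suppose that
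$U_{\det}$ is a \emph{domain of determinacy}: if $w\in H^1(\Omega)$ satisfies
$Pw=0$ and vanishes on $U_{\det}\cap\partial M$ and for $t$ near $-T$, then
$w=0$.

\subsection{The phases and their rays}

For a smooth real function $\psi$ set
\[
T_\psi=2\sum g^{\mu\nu}(\partial_\mu\psi)\partial_\nu,\qquad
L_\psi=T_\psi+(P_1\psi).
\]
With $\ii=\sqrt{-1}$, Leibniz's rule gives
\begin{equation}\label{wkb}
P\bigl(ae^{\ii\psi/\eps}\bigr)
=e^{\ii\psi/\eps}\bigl(-\eps^{-2}p(m,d\psi)a+\ii\eps^{-1}L_\psi a+Pa\bigr).
\end{equation}
We abbreviate $T_{\phi_k}$, $L_{\phi_k}$ to $T_k$, $L_k$, and call the integral
curves of $T_k$ \emph{rays}.

\begin{ass}[Incoming phase]\label{A2}
The real function $\phi_i$ is smooth near the closure of an open ball $U\ni0$,
and there $p(m,d\phi_i)=0$ and $T_it>0$.
\end{ass}

Incoming rays leave $M$ transversally at the points of
\[
I_-=\{m\in U\cap\partial M\mid T_ix<0\}.
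\]
At $m_0\in I_-$ the other null covector that agrees with $d\phi_i$ on
$T_{m_0}\partial M$ is
\begin{equation}\label{reflect}
\xi_r=d\phi_i-2\,\frac{g(d\phi_i,dx)}{g(dx,dx)}\,dx.
\end{equation}
Let $Z_r(s,m_0)$ be the base point of $\exp(sH_p)(m_0,\xi_r)$, where $H_p$ is
the Hamilton field of $p$.

\begin{ass}[Reflected flow]\label{A3}
For some $s_0>0$, the map $Z_r$ on $[0,s_0)\times I_-$ takes values in $M$, is
injective, and is a local diffeomorphism.
\end{ass}

By the method of characteristics, $\phi_r(Z_r(s,m_0)):=\phi_i(m_0)$ is then a
smooth solution of $p(m,d\phi_r)=0$ on the range of $Z_r$. Its rays are the
curves $Z_r(\cdot,m_0)$, and $d\phi_r=\xi_r$ on $I_-$.

For $z\in U\cap\{t=-T,\ x>0\}$ let $Z_i(t,z)$ be the incoming ray from $z$,
parametrized by $t$. The incoming and reflected \emph{flowouts} of a set $S$ of
such points are
\begin{align*}
S_i&=\{Z_i(t,z)\mid z\in S,\ |t|\leq T,\ Z_i([-T,t],z)\subset M\},\\
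S_r&=M_T\cap Z_r\bigl([0,s_0)\times(S_i\cap I_-)\bigr).
\end{align*}
We fix a compact set $K\subset U\cap\{t=-T,\ x>0\}$, which will carry the
incoming oscillations.

\begin{ass}[Smallness of $T$ and $K$]\label{A4}
The set $K$ has an open neighborhood $O$ in $\{t=-T,\ x>0\}$ such that
$Z_i([-T,T]\times O)\subset U$, the rays of $O_r$ reach $t=T$ with $s<s_0$, and
$O_i\cup O_r\subset U\cap U_{\det}$.
\end{ass}

This only spells out the phrase ``$T$ and the support are small''. It holds when
$0\in U_{\det}$ is a point of tangency, $T$ is small, and $K$ is close to $0$,
because the rays involved have length at most $CT$. The same choice is made in
\cite[\S\S3.1, 6.1]{WW1}.

\subsection{Profile equations and the main theorem}

Give $\TT=\RR/2\pi\ZZ$ total mass one. By a \emph{triple} we mean
$(u,W_i,W_r)$, where $u\in H^1(\Omega)$, and $W_k\in L^2(\Omega\times\TT)$ has
mean zero in $\theta$ and vanishes for $m\notin O_k$. We write $U_k$ for the
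mean zero $\theta$-primitive of $W_k$, and set
\begin{equation}\label{bu}
\bu(m,\theta_i,\theta_r)
=\bigl(u,\ du+W_i(m,\theta_i)\,d\phi_i+W_r(m,\theta_r)\,d\phi_r\bigr).
\end{equation}

For a function $A(m,\theta_i,\theta_r)$ let $\underline A$ be its mean over
$\TT^2$. Let $A^*_k(m,\theta_k)$ be the mean of $A-\underline A$ in the angle
other than $\theta_k$. Consider the system
\begin{equation}\label{pe}
\begin{cases}
Pu=\underline A\ \text{ in }\Omega,
 & u=0\ \text{ on }U_{\det}\cap\partial M,\\
L_kW_k=A^*_k\ \text{ in }O_k\times\TT,\ k=i,r,\quad
 & W_r=-W_i\ \text{ on }(O_i\cap I_-)\times\TT.
\end{cases}
\end{equation}
With $A=f(m,\bu)$ these are the \emph{profile equations} of \cite[\S4.2]{WW1}.
The second line is understood ray by ray. On almost every ray, endpoints
included, $W_k$ is an absolutely continuous $L^2(\TT)$-valued function that
solves the ordinary differential equation. By Fubini's theorem in flow
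coordinates, the equation then holds in the sense of distributions in the
interior of $O_k$, and the endpoint values are the traces of $W_k$.

The next definition restates the one used in \cite{C,WW1}.

\begin{defn}\label{meaning}
The relation \eqref{expansion} holds on $\Omega$ if for each $\eta>0$ there are
real trigonometric polynomials $W_k'(m,\theta)$ of mean zero such that
$\|W_k-W_k'\|_{L^2(\Omega\times\TT)}\leq\eta$ for $k=i,r$ and
\[
\limsup_{\eps\to0}\Bigl\|u^\eps-u-\eps\sum_{k=i,r}U_k'(m,\phi_k/\eps)
\Bigr\|_{H^1(\Omega)}\leq\eta.
\]
The coefficients of $W_k'$ are to be smooth, with compact support in the part of
$\Omega$ where $\phi_k$ is defined, and $U_k'$ is the mean zero primitive of
$W_k'$. On $\Omega^-$ we use the same definition with the single phase $\phi_i$.
\end{defn}

\begin{theo}\label{main}
Make Assumptions \ref{A1}--\ref{A4}. Let $u^\eps\in H^1(\Omega)$, $0<\eps\leq1$,
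be real solutions of $Pu^\eps=f(m,\jet u^\eps)$ that vanish on
$U_{\det}\cap\partial M$. Suppose that
\begin{equation}\label{past}
u^\eps\sim_{H^1}u^1+\eps U_1(m,\phi_i/\eps)\quad\text{on }\Omega^-,
\end{equation}
where $u^1\in H^1(\Omega^-)$, and
$W_1=\partial_\theta U_1\in L^2(\Omega^-\times\TT)$ vanishes for $m\notin K_i$.
Then \eqref{expansion} holds on $\Omega$ for a triple $(u,W_i,W_r)$ with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It solves \eqref{pe} with $A=f(m,\bu)$, and equals $(u^1,W_1,0)$ on
$\Omega^-$.
\item $W_k$ vanishes for almost every $m\notin K_k$, $k=i,r$.
\item It is the only triple that solves the profile equations with these values
of $u|_{\Omega^-}$ and $W_i|_{t=-T}$.
\end{enumerate}
\end{theo}

\Remarks
1. Theorem \ref{main} contains \cite[Theorems 1 and 2]{WW1}. There $W_1$ is
compactly supported away from $\partial M$, and $K$ is the support of its trace
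on $t=-T$. Appendix \ref{trace} shows that this trace exists and that $W_1$ then
vanishes outside $K_i$.

\noindent
2. For fixed $\eps$, existence and uniqueness for the continuation problem are
standard consequences of \eqref{lip} and \eqref{energy} below. As in \cite{WW1},
the theorem is about the behavior of the solution as $\eps\to0$.

\noindent
3. We assume nothing about the order or type of the tangencies, the set on which
they occur, or the behavior of $Z_r$ on that set.

\section{The rays that do not graze}\label{rays}

The grazing rays appear in the proof only through the following lemma.

\begin{lem}\label{sard}
There is an open set $O'\subset O$ whose flowouts $D_k:=(O')_k$ have these
properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Almost every ray of $O_k$ is a ray of $D_k$. In particular
$O_k\setminus D_k$ has measure zero.
\item $D_i$ and $D_r$ are relatively open in $M_T$, and they meet $\partial M$
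in the same set $\Gamma\subset I_-$.
\item If $Q\subset O'$ is compact, so is $Q_k$. Each compact subset of $D_k$
lies in such a set $Q_k$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{1.} Let $O'$ be the set of $z\in O$ for which the curve $Z_i(t,z)$,
$|t|\leq T$, is nowhere tangent to $\partial M$ and does not end on
$\partial M$. It is open because $[-T,T]$ is compact. Restrict the projection
$Z_i(t,z)\mapsto z$ to $\partial M$. This gives a smooth map $\pi$ between
$n$-dimensional manifolds, whose critical points are the points of tangency. The
set $O\setminus O'$ consists of the critical values of $\pi$ and the image of
the hypersurface $\partial M\cap\{t=T\}$. By Sard's theorem it has measure zero.
So does its preimage in $I_-$, where $\pi$ is a local diffeomorphism. This
proves (a).

\textbf{2.} A ray from $z\in O'$ either misses $\partial M$, or first meets it
at a point of $I_-$, at a time $\tau(z)<T$, and leaves $M$ there. Both
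alternatives are open conditions on $z$. In the second, the implicit function
theorem shows that $\tau$ is smooth and that $M$ is given by $t\leq\tau(z)$ near
the exit point. Hence $D_i$ is relatively open, and
$\Gamma:=D_i\cap\partial M$ is open in $I_-$.

By Assumption \ref{A3}, $D_r$ is relatively open too. On $\{s>0\}$ the map $Z_r$
is open and takes values in $M$, so it avoids $\partial M$. Thus
$D_r\cap\partial M=\Gamma$, which proves (b). Part (c) holds because the two
ends of each ray depend continuously on $z\in O'$, and $z$ depends continuously
on the point of $D_k$.
\end{proof}

\begin{lem}\label{nonres}
On $D_k$ the function $|d\phi_k|$ is bounded above and away from zero. On $D_r$
the covectors $d\phi_i$, $d\phi_r$ are linearly independent, and
\begin{equation}\label{nc}
p(m,\alpha_i\,d\phi_i+\alpha_r\,d\phi_r)\neq0\quad\text{if }
\alpha_i\alpha_r\neq0.
\end{equation}
\end{lem}

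\begin{proof}
The bounds are clear for $\phi_i$. They hold for $\phi_r$ on $\Gamma$, since
\eqref{reflect} is a linear involution with bounded coefficients. On $p=0$ we
have $|H_pt|\geq|\xi|/C$, and hence $|d\xi/dt|\leq C'|\xi|$ along null
bicharacteristics. So the bounds hold on $D_r$.

Suppose $d\phi_r=\kappa\,d\phi_i$ at a point of $D_r$. The graphs of $d\phi_r$
and $\kappa\,d\phi_i$ are both invariant under the flow of $H_p$, so the
equality persists along the reflected ray back to $\Gamma$. There
\eqref{reflect} makes the null covector $(\kappa-1)d\phi_i$ a nonzero multiple
of $dx$, contrary to $p(m,dx)>0$.

Finally, the left side of \eqref{nc} equals
$2\alpha_i\alpha_r\,g(d\phi_i,d\phi_r)$. If it were zero, $g$ would vanish on a
two-dimensional subspace, which is impossible in signature $(n,1)$.
\end{proof}

\section{Families that have a profile}\label{profiles}

It is convenient to have $\phi=(\phi_i,\phi_r)$ defined on all of $\Omega$. We
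therefore redefine $\phi_r=t$ outside $D_r$ and $\phi_i=x$ outside $U$; these
values do not appear in the final result. On each of three measurable pieces of
$\Omega$, the map $\phi$ is now the restriction of a smooth submersion into
$\RR^2$, namely $(\phi_i,\phi_r)$, $(\phi_i,t)$, or $(x,t)$. The
Riemann--Lebesgue lemma, applied in local coordinates, gives
\begin{equation}\label{rl}
\lim_{\eps\to0}\int_\Omega a\,e^{\ii\alpha\cdot\phi/\eps}\,dm=0
\qquad\text{for }a\in L^1(\Omega),\ \alpha\in\ZZ^2\setminus0.
\end{equation}

From now on $\|\cdot\|$ is the $L^2$ norm on $\Omega$ or $\Omega\times\TT^2$
with the weight $e^{-2\lambda t}$, where $\lambda$ will be fixed in
\S\ref{lin}. It is equivalent to the usual norm. Functions may be complex or
vector valued. For a family $F^\eps\in L^2(\Omega)$, and for $B$ in the dense
subspace $\cC:=L^2(\Omega;C(\TT^2))$ of $L^2(\Omega\times\TT^2)$, put
\[
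\|F^\eps\|_*=\limsup_{\eps\to0}\|F^\eps\|,\qquad
B^\eps(m)=B(m,\phi(m)/\eps).
\]
Then
\begin{equation}\label{iso}
\lim_{\eps\to0}\|B^\eps\|=\|B\|\qquad\text{for }B\in\cC.
\end{equation}
For a trigonometric polynomial this follows from \eqref{rl} on expanding the
square. The general case follows because the norm of $\cC$ controls both
$\|B^\eps\|$ and $\|B\|$, and the Fej\'er means of $B$ tend to $B$ in $\cC$ by
dominated convergence.

\begin{defn}
The family $F^\eps$ has \emph{profile} $A\in L^2(\Omega\times\TT^2)$, written
$F^\eps\approx A$, if there are $B_l\in\cC$ such that $\|A-B_l\|\to0$ and
$\|F^\eps-B_l^\eps\|_*\to0$ as $l\to\infty$.
\end{defn}

This relation is linear, and $B^\eps\approx B$ for $B\in\cC$.

\begin{lem}\label{calc}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $F^\eps\approx A$, then $\|F^\eps\|\to\|A\|$. Hence a family has at
most one profile, and the profile of a real family is real.
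\item If $F_l^\eps\approx A_l$ and $\|F^\eps-F_l^\eps\|_*\to0$ as $l\to\infty$,
then $A_l$ converges in $L^2$ and $F^\eps\approx\lim A_l$.
\item If $F^\eps\approx A$ is real, and $h(m,\zeta)$ is measurable in $m$ and
satisfies \eqref{lip} with some constant, then $h(m,F^\eps)\approx h(m,A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{iso} and the triangle inequality. In (b), the
sequence $A_l$ is Cauchy because
$\|A_l-A_{l'}\|=\|F_l^\eps-F_{l'}^\eps\|_*$. Choose $B_l\in\cC$ with
$\|A_l-B_l\|\leq1/l$. Then $\|F_l^\eps-B_l^\eps\|_*\leq1/l$ by (a), so the
$B_l$ show that $F^\eps\approx\lim A_l$. In (c), take real approximants $B_l$
for $F^\eps\approx A$. By the Lipschitz bound, $h(m,B_l)\in\cC$ are approximants
for $h(m,F^\eps)\approx h(m,A)$.
\end{proof}

We use two spaces of profiles. Let $\cP$ be the closed subspace of those
$A\in L^2(\Omega\times\TT^2)$ that, for $k=i,r$, do not depend on $\theta_k$ for
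almost every $m\notin D_k$. It is preserved by the maps $A\mapsto h(m,A)$ of
Lemma \ref{calc}(c). Call
\[
a(m)e^{\ii\alpha\cdot\theta},\qquad a\in C_c^\infty(\Omega),\qquad
\supp a\subset D_k\ \text{ whenever }\alpha_k\neq0,
\]
a \emph{mode}. If $\alpha_k\neq0$, the $\alpha$-th Fourier coefficient of
$A\in\cP$ vanishes outside the open set $D_k\cap\Omega$. Therefore \emph{finite
sums of modes are dense in $\cP$}.

Let $\cX$ be the space of the functions \eqref{bu} associated with triples. By
Lemma \ref{sard}(a), $\cX\subset\cP$. We have
\[
\|\bu\|^2=\|\jet u\|^2+\|W_i\,d\phi_i\|^2+\|W_r\,d\phi_r\|^2.
\]
So by Lemma \ref{nonres} the space $\cX$ is closed, and we may identify a triple
with $\bu$.

It remains to connect $\approx$ with $\sim_{H^1}$. Let $W_k'$ be trigonometric
polynomials as in Definition \ref{meaning}, with $W_r'$ supported in $D_r$, and
let $\bu'\in\cC$ be given by \eqref{bu} with $W_k'$ in place of $W_k$. Then
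\begin{equation}\label{dict}
\jet\Bigl(u+\eps\sum_kU_k'(m,\phi_k/\eps)\Bigr)=(\bu')^\eps+O(\eps)
\quad\text{in }L^2.
\end{equation}
Used on $\Omega^-$, this identity turns the hypothesis \eqref{past} into
\begin{equation}\label{past2}
1_{\Omega^-}\,\jet u^\eps\approx1_{\Omega^-}\,\bu^1,\qquad
\bu^1:=(u^1,\ du^1+W_1(m,\theta_i)\,d\phi_i).
\end{equation}
In the other direction, suppose $\jet u^\eps\approx\bu\in\cX$. Choose $W_k'$
close to $W_k$ in $L^2$, with coefficients in $C_c^\infty(D_k\cap\Omega)$. By
Lemma \ref{calc}(a), $\|\jet u^\eps-(\bu')^\eps\|_*=\|\bu-\bu'\|$, which is as
small as we please. By \eqref{dict}, therefore,
\begin{equation}\label{goal}
\jet u^\eps\approx\bu\in\cX\quad\text{implies \eqref{expansion} on }\Omega.
\end{equation}

\section{The linear problem}\label{lin}

We quote the classical theorem on the Dirichlet problem with a timelike boundary
\cite[\S24.1]{H}. Let $F\in L^2(\{x>0,\ t<T\})$ vanish for $t<t_0$, where
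$t_0\geq-T$. Under Assumption \ref{A1} there is a unique
$w\in H^1(\{x>0,\ t<T\})$ with $Pw=F$, $w|_{x=0}=0$, and $w=0$ for $t<t_0$.
Moreover, there are constants $C_0$, $\lambda_0>0$ such that
\[
\lambda\|e^{-\lambda t}\jet w\|_{L^2}\leq C_0\|e^{-\lambda t}F\|_{L^2}
\quad\text{for }\lambda\geq\lambda_0.
\]
For $F\in L^2(\Omega)$, extend $F$ by zero and let $\cE F=w|_\Omega$. We fix
$\lambda\geq\lambda_0$ so large that $\rho:=C_0/\lambda$ satisfies
$\rho\Lambda\leq\frac12$. Thus
\begin{equation}\label{energy}
\|\jet\cE F\|\leq\rho\|F\|.
\end{equation}
Since $U_{\det}$ is a domain of determinacy,
\begin{equation}\label{det}
w=\cE Pw
\end{equation}
whenever $w\in H^1(\Omega)$ vanishes on $U_{\det}\cap\partial M$ and near
$t=-T$, and $Pw\in L^2(\Omega)$.

Next, let a scalar $A\in\cP$ be given, and consider \eqref{pe} as a linear
problem with zero initial data. Take $u=\cE\underline A$. Obtain $W_i$ by
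integrating along the rays of $D_i$ from $W_i|_{t=-T}=0$, and then $W_r$ by
integrating along the rays of $D_r$ from $W_r|_\Gamma=-W_i|_\Gamma$. Put $W_k=0$
outside $D_k$, and denote the resulting function \eqref{bu} by $\cS A$. On the
compact sets $Q_k$ of Lemma \ref{sard}(c), the coefficients of $L_k$ and the
Jacobians of $Z_k^{\pm1}$ are bounded. So Duhamel's formula defines $W_k$
uniquely on almost every ray, and
\begin{equation}\label{loc}
A\mapsto W_k\ \text{ is continuous from }\cP\text{ to }
L^2_{\mathrm{loc}}(D_k\times\TT).
\end{equation}
That $W_k$ is square integrable up to the grazing rays is part of the next
statement.

\begin{prop}\label{linear}
If $A\in\cP$, then $\cS A\in\cX$ and $\|\cS A\|\leq\rho\|A\|$. If also
$F^\eps\approx A$, then $\jet\cE F^\eps\approx\cS A$.
\end{prop}

\begin{proof}
\textbf{1.} We first prove that
\begin{equation}\label{mode}
\jet\cE A^\eps\approx\cS A
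\end{equation}
when $A=ae^{\ii\alpha\cdot\theta}$ is a mode. If $\alpha=0$, both sides equal
$\jet\cE a$. If $\alpha\neq0$, then by \eqref{energy} and \eqref{det} it is
enough to find $w^\eps\in C_c^\infty(U_{\det})$, vanishing on $\partial M$ and
near $t=-T$, with
\begin{equation}\label{ansatz}
Pw^\eps=A^\eps+O(\eps),\qquad \jet w^\eps=(\cS A)^\eps+O(\eps)
\qquad\text{in }L^2(\Omega).
\end{equation}
The constants in $O(\eps)$ may depend on the mode in any way.

\textbf{2. Noncharacteristic modes.} If $\alpha_i\alpha_r\neq0$, then
$\underline A=A_i^*=A_r^*=0$, so $\cS A=0$. By \eqref{nc} we may set
\[
w^\eps=-\eps^2\,\frac{a}{p(m,\alpha\cdot d\phi)}\,
e^{\ii\alpha\cdot\phi/\eps}\in C_c^\infty(\Omega),
\]
and \eqref{ansatz} follows from \eqref{wkb}.

\textbf{3. Characteristic modes.} Let $\alpha=(\ell,0)$ or $(0,\ell)$ with
$\ell\neq0$, and put $(a_i,a_r)=(a,0)$ or $(0,a)$ accordingly. Then $\cS A$ is
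the triple $(0,b_ie^{\ii\ell\theta},b_re^{\ii\ell\theta})$, where
\[
L_kb_k=a_k\ \text{ in }D_k,\qquad b_i|_{t=-T}=0,\qquad (b_i+b_r)|_\Gamma=0.
\]
The function $b_k$ is smooth on $D_k$ and vanishes near $t=-T$. By Lemma
\ref{sard}(c) it is supported in a compact set $Q_k\subset D_k$. Since $D_k$ is
relatively open,
\[
w^\eps=\frac{\eps}{\ii\ell}
\bigl(b_ie^{\ii\ell\phi_i/\eps}+b_re^{\ii\ell\phi_r/\eps}\bigr)
\]
belongs to $C_c^\infty(U_{\det})$. It vanishes on $\Gamma$, where
$\phi_i=\phi_r$, and both terms vanish on the rest of $\partial M$. Now
\eqref{ansatz} follows from \eqref{wkb} and $p(m,d\phi_k)=0$.

\textbf{4. Density.} By linearity, \eqref{mode} holds for finite sums of modes.
For such sums, Lemma \ref{calc}(a) and \eqref{energy} give
\[
\|\cS A\|=\|\jet\cE A^\eps\|_*\leq\rho\|A^\eps\|_*=\rho\|A\|.
\]
For general $A\in\cP$ take finite sums of modes $A_l\to A$. Then $\cS A_l$ is a
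Cauchy sequence in $\cX$, and its limit is $\cS A$ by \eqref{energy} and
\eqref{loc}. This proves the first assertion. If $F^\eps\approx A$, then
\[
\|\jet\cE F^\eps-\jet\cE A_l^\eps\|_*\leq\rho\|F^\eps-A_l^\eps\|_*
=\rho\|A-A_l\|\to0,
\]
and Lemma \ref{calc}(b) gives the second.
\end{proof}

\section{Proof of the main theorem}\label{nonlinear}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{1. The expansion.} Let $0\leq\chi(t)\leq1$ be smooth, equal to $0$ near
$t=-T$ and to $1$ for $t\geq-T+\delta/2$. By \eqref{det},
\begin{equation}\label{cut}
\chi u^\eps=\cE\bigl(\chi f(m,\jet u^\eps)+[P,\chi]u^\eps\bigr).
\end{equation}
Hence $\jet u^\eps$ is a fixed point in $L^2(\Omega;\RR^{n+2})$ of
\[
\Phi_\eps(V)=G^\eps+\jet\cE\bigl(\chi f(m,V)\bigr),\qquad
G^\eps:=\jet\bigl((1-\chi)u^\eps\bigr)+\jet\cE[P,\chi]u^\eps.
\]

Both $\jet((1-\chi)u^\eps)$ and $[P,\chi]u^\eps$ are obtained by multiplying
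$1_{\Omega^-}\jet u^\eps$ by a bounded matrix. So they have profiles, by
\eqref{past2} and Lemma \ref{calc}(c). The first profile is the triple
$((1-\chi)u^1,(1-\chi)W_1,0)$. The second lies in $\cP$, because $W_1=0$ almost
everywhere outside $D_i$ by Lemma \ref{sard}(a). Proposition \ref{linear} now
shows that $G^\eps$ has a profile in $\cX$.

Put $V_0^\eps=0$ and $V_{l+1}^\eps=\Phi_\eps(V_l^\eps)$. By Lemma \ref{calc}(c),
Proposition \ref{linear}, and induction, each family $V_l^\eps$ has a profile in
$\cX$. The map $\Phi_\eps$ has Lipschitz constant at most
$\rho\Lambda\leq\frac12$, and $\Phi_\eps(0)=G^\eps$. Thus
\[
\|\jet u^\eps-V_l^\eps\|_*\leq2^{1-l}\|G^\eps\|_*\to0.
\]
By Lemma \ref{calc}(b), $\jet u^\eps\approx\bu$ for some real $\bu\in\cX$. In
view of \eqref{goal}, this proves \eqref{expansion}.

\textbf{2. The profile equations.} Profiles are unique, so \eqref{past2} gives
$\bu=\bu^1$ on $\Omega^-$. The profile of $\jet(\chi u^\eps)$ is the triple
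$(\chi u,\chi W_i,\chi W_r)$. The source in \eqref{cut} has a profile
$A_\chi\in\cP$, which equals $f(m,\bu)$ on any open time interval where
$\chi=1$. Proposition \ref{linear} gives
\[
(\chi u,\chi W_i,\chi W_r)=\cS A_\chi.
\]
We may take $\chi=1$ outside an arbitrarily small neighborhood of $t=-T$, and
$\bu$ does not depend on $\chi$. So \eqref{pe} holds with $A=f(m,\bu)$ for
$t>-T$. On almost every ray $W_i$ and $A_i^*$ are square integrable, so $W_i$ is
absolutely continuous up to $t=-T$. This proves (i).

\textbf{3. Supports.} Let $\widetilde O$ be open with
$K\subset\widetilde O\subset O$. Keep $\phi$ as it is, but replace $D_k$ by
$(\widetilde O\cap O')_k$ in the definitions of $\cP$, $\cX$, and $\cS$.
Proposition \ref{linear} and step \textbf{1} apply without change. Since the
profile of $\jet u^\eps$ is unique, $W_k$ vanishes almost everywhere outside
$(\widetilde O\cap O')_k$. Each point of $D_k$ comes from a single $z\in O'$, so
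letting $\widetilde O$ decrease to $K$ along a sequence gives (ii).

\textbf{4. Uniqueness.} Let $\widetilde\bu\in\cX$ be another solution with the
same data. By \eqref{det} and uniqueness for ordinary differential equations,
\[
\bu-\widetilde\bu=\cS\bigl(f(m,\bu)-f(m,\widetilde\bu)\bigr).
\]
Proposition \ref{linear} gives
$\|\bu-\widetilde\bu\|\leq\frac12\|\bu-\widetilde\bu\|$, which proves (iii).
\end{proof}

\Remark
The profile of $\jet(u^\eps-u)$ vanishes outside $K_i\cup K_r$. By Lemma
\ref{calc}, $\jet(u^\eps-u)\to0$ in $L^2(\Omega\setminus(K_i\cup K_r))$. This is
the corollary in \cite{WW1} that the shadow contains no oscillations visible in
$H^1$.

\section{Plane waves and arbitrary convex obstacles}\label{obstacle}

Assumption \ref{A3} is the only geometric hypothesis left in Theorem \ref{main},
and it does not depend on coordinates. For the wave operator and strictly convex
obstacles it is verified in \cite[\S8]{WW1} for plane waves, and in \cite{WW2}
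for phases $-t+\psi(X)$ with $\psi$ convex. So Theorem \ref{main} covers the
examples of \cite{WW2} in which the grazing set has a cusp. For plane waves we
include a direct check that does not require strict convexity. The proof of
injectivity is essentially that of \cite[\S8.3]{WW1}.

\begin{prop}
Let $\cO\subset\RR^n_X$ be open and convex with smooth boundary. Let
$M=(\RR^n\setminus\cO)\times\RR$, $P=\Delta-\partial_t^2$, and
$\phi_i=\omega\cdot X-t$ with $|\omega|=1$. Then Assumption \ref{A3} holds.
Hence Theorem \ref{main} applies near every point of tangency.
\end{prop}

\begin{proof}
Let $N(Y)$ be the outer unit normal of $\cO$ at $Y\in\partial\cO$, and let
$\kappa=-2\omega\cdot N$. Then $I_-$ is given by $\kappa>0$, and
\[
Z_r(s,(Y,t))=(Y+2s\xi(Y),t+2s),\qquad \xi=\omega+\kappa N,\quad|\xi|=1.
\]
Since $\xi\cdot N=\kappa/2>0$, the reflected ray lies outside $\overline\cO$ for
$s>0$. Let primes denote values at a second point $Y'$ with $\kappa'>0$.
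Convexity gives
\begin{equation}\label{mono}
(\xi-\xi')\cdot(Y-Y')=\kappa N\cdot(Y-Y')+\kappa'N'\cdot(Y'-Y)\geq0.
\end{equation}

Suppose $Y+\sigma\xi=Y'+\sigma'\xi'$ with $\sigma\geq\sigma'\geq0$. The left
side of \eqref{mono} is then $-(\sigma+\sigma')(1-\xi\cdot\xi')$, so either
$\sigma=\sigma'=0$ or $\xi=\xi'$. In both cases $Y'=Y+(\sigma-\sigma')\xi$. As
$Y'\in\overline\cO$, this forces $\sigma=\sigma'$ and $Y=Y'$. Thus $Z_r$ is
injective.

Now suppose $v+\sigma\,d\xi(v)+\dot\sigma\xi=0$, with $v$ tangent to
$\partial\cO$ and $\dot\sigma\in\RR$. Take the scalar product with $d\xi(v)$. We
have $\xi\cdot d\xi(v)=0$, and $v\cdot d\xi(v)\geq0$ by \eqref{mono}. Hence
$\sigma\,d\xi(v)=0$ and $v+\dot\sigma\xi=0$. Since $\xi$ is transverse to
$\partial\cO$, we get $v=0$ and $\dot\sigma=0$. Thus $Z_r$ is a local
diffeomorphism.
\end{proof}

\appendix

\section{The support of the incoming profile}\label{trace}

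In \cite{WW1} the support condition is imposed on the restriction of the $L^2$
function $W_1$ to $t=-T$. We show that this restriction makes sense, and that
the condition implies the one in Theorem \ref{main}. Only the phase $\phi_i$ is
involved, so we may use \S\ref{profiles} with $\phi_r=t$ everywhere.

\begin{prop}
Make Assumptions \ref{A1} and \ref{A2}. Suppose that $Pu^\eps=f(m,\jet u^\eps)$
on $\Omega^-$ and that \eqref{past} holds, with $W_1$ supported in a compact
subset of $U\cap U_{\det}\cap\{x>0\}$. Then $W_1$ is absolutely continuous along
almost every ray. If its trace on $t=-T$ is supported in $K$, then $W_1$
vanishes almost everywhere outside $K_i$.
\end{prop}

\begin{proof}
\textbf{1.} We work in $\Omega^-\cap U$. There $\jet u^\eps\approx\bu^1$ and
$Pu^\eps\approx A:=f(m,\bu^1)$. Fix an integer $\ell\neq0$, write
$e_\eps=e^{-\ii\ell\phi_i/\eps}$, and let a hat denote the $\ell$-th Fourier
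coefficient in $\theta_i$. Polarizing Lemma \ref{calc}(a) gives the weak limits
\[
e_\eps u^\eps\rightharpoonup0,\qquad
e_\eps\,du^\eps\rightharpoonup\widehat W_1\,d\phi_i,\qquad
e_\eps Pu^\eps\rightharpoonup\widehat A.
\]
Put $q^\eps=\ii\ell\eps^{-1}e_\eps u^\eps$. By Leibniz's rule and \eqref{wkb},
\[
q^\eps d\phi_i=e_\eps\,du^\eps-d(e_\eps u^\eps),\qquad
e_\eps Pu^\eps=L_iq^\eps+\frac{\eps}{\ii\ell}Pq^\eps.
\]
The first identity shows that $q^\eps\to\widehat W_1$ as distributions. The
second then gives $L_i\widehat W_1=\widehat A$. Hence
$L_iW_1=A-\underline A\in L^2$, and $W_1$ is absolutely continuous along almost
every ray.

\textbf{2.} Since $f(m,\jet u^1)$ does not depend on $\theta$,
\[
\|A-\underline A\|_{L^2(\TT)}\leq\|A-f(m,\jet u^1)\|_{L^2(\TT)}
\leq C\|W_1\|_{L^2(\TT)}.
\]
By Gronwall's inequality, on almost every maximal ray segment in
$\Omega^-\cap U$ the norm $\|W_1\|_{L^2(\TT)}$ is either identically zero or
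bounded away from zero. A segment of the second kind stays in the compact
support of $W_1$, so its initial point can only lie on $t=-T$. The trace is
nonzero there, so for almost every such segment the initial point is in $K$.
\end{proof}

\end{document}
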